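\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[colorlinks,citecolor=black,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand\Hy{\mathbb{H}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\cO{\mathcal{O}}
\newcommand\cL{\mathcal{L}}
\newcommand\cC{\mathcal{C}}
\newcommand\cG{\mathcal{G}}
\newcommand\cP{\mathcal{P}}
\newcommand\cA{\mathcal{A}}
\newcommand\cR{\mathcal{R}}
\newcommand\fp{\mathfrak{p}}
\newcommand\fP{\mathfrak{P}}
\newcommand\rT{\mathrm{T}}
\newcommand\id{\mathrm{id}}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\tr}{tr}
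\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}
\title[Lengths and systoles of semi-arithmetic surfaces]{The simple lengths and the systoles of semi-arithmetic Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cosac and D\'oria proved that the lengths of a certain closed geodesic on the semi-arithmetic surfaces of genus $g$ form a dense set, and that so do the systoles when the genus varies. We determine these sets. In every genus $g\ge2$, a number $l>0$ is the length of a nonseparating simple closed geodesic on a semi-arithmetic surface if and only if $2\cosh l$ is a totally real algebraic integer. The invariant trace field can be any totally real field other than $\Q$ containing this integer, and the arithmetic dimension can be any admissible number other than $1$. The geodesic can be made a systole whenever $l$ is smaller than the maximal systole in genus $g$. Finally, we find all the length vectors of pants decompositions of semi-arithmetic surfaces, which settles the case of separating curves.
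\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a closed oriented surface of genus $g\ge2$ and let $\rT_g$ be its Teichm\"uller space. A point of $\rT_g$ is a marked hyperbolic surface $S=\Gamma\backslash\Hy$, with $\Gamma<\PSL(2,\R)$. Each essential closed curve $\alpha\subset\Sigma$ has a \emph{length function} $\ell_\alpha:\rT_g\to\R$, and the smallest of the numbers $\ell_\alpha(S)$ is the \emph{systole} $\sys(S)$.

The numbers $2\cosh\ell_\alpha(S)$ generate the \emph{invariant trace field} $K$ of $S$. Following Schmutz Schaller and Wolfart \cite{SW}, one calls $S$ \emph{semi-arithmetic} if they are algebraic integers and $K$ is a totally real number field. The \emph{arithmetic dimension} $r$ of $S$ counts the embeddings $K\to\R$ under which these numbers form an unbounded set (see \cite{BCDT1,BCDT2}). We then say that $S$ has \emph{type} $(K,r)$. The arithmetic surfaces are those with $r=1$, and each genus has only finitely many of them up to isometry \cite{Bor}.

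We ask which lengths occur on semi-arithmetic surfaces. The closest earlier results are the following.

\begin{enumerate}[label=(\roman*)]
\item Cosac and D\'oria \cite[Theorems 1.1 and 1.2]{CD} found, for each $g$, a length function whose values at the semi-arithmetic points of $\rT_g$ are dense in $(0,\infty)$. Passing to coverings, they deduced that the systoles of semi-arithmetic surfaces of all genera together are dense. They also realised every totally real field of odd prime degree in every genus.
\item Douba and Huang \cite{DH} showed that the logarithm of any Salem number is the systole of a closed arithmetic hyperbolic manifold of any given dimension. For surfaces, the genus depends on the Salem number.
\item Jeon \cite{Jeon} studied the realisation of given fields and quaternion algebras in fixed genus, without requiring integral traces.
\item Coccia and Litt \cite{CL} proved that integral points are potentially Zariski dense in $\SL_2$-character varieties of surfaces with prescribed integral boundary traces. Their points are not required to be Fuchsian or totally real.
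\end{enumerate}

By definition, all lengths on semi-arithmetic surfaces belong to
\[\cL=\{l>0\mid 2\cosh l\text{ is a totally real algebraic integer}\}.\]
More precisely, the lengths on a surface of type $(K,r)$ belong to
\[\cL(K,r)=\left\{l>0\ \middle|\ \begin{array}{l}2\cosh l\in\cO_K,\text{ and }|\sigma(2\cosh l)|>2\\ \text{for at most $r$ embeddings }\sigma:K\to\R\end{array}\right\}\]
(see \S\ref{semi}). Our main theorem says that, outside the arithmetic case, a nonseparating curve is subject to no other restriction.

\begin{theorem}\label{main}
Let $g\ge2$ and let $\alpha\subset\Sigma$ be a nonseparating simple closed curve. Let $K\subset\R$ be a totally real number field and let $2\le r\le[K:\Q]$. Then
\[\{\ell_\alpha(S)\mid S\in\rT_g\text{ is semi-arithmetic of type }(K,r)\}=\cL(K,r).\]
For each $l\in\cL(K,r)$, the semi-arithmetic surfaces of type $(K,r)$ are dense in the hypersurface $\ell_\alpha^{-1}(l)\subset\rT_g$.
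\end{theorem}

In particular, if $l\in\cL$ and $\cosh l$ is irrational, then $l$ occurs in every genus over the smallest possible field, $\Q(\cosh l)$. The hypothesis $r\ge2$ cannot be removed (Remark \ref{sharp}).

The systoles admit a similar description, with no need to vary the genus. Let $s_g$ be the maximum of $\sys$ on $\rT_g$.

\begin{theorem}\label{systole}
Let $g$, $K$ and $r$ be as in Theorem \ref{main}. A number $l\in(0,s_g)$ is the systole of a semi-arithmetic surface of genus $g$ and type $(K,r)$ if and only if $l\in\cL(K,r)$. Consequently,
\[\{\sys(S)\mid S\text{ is a closed semi-arithmetic surface}\}=\cL.\]
\end{theorem}

If the field is left free, we can prescribe $3g-3$ lengths at once. Let $\alpha_1,\dots,\alpha_{3g-3}$ be a pants decomposition of $\Sigma$, let $l_i>0$, and put $t_i=2\cosh(l_i/2)$. For a pair of pants $P$ with cuffs $\alpha_i,\alpha_j,\alpha_k$, two of which may coincide, put
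\[\Delta_P=t_i^2+t_j^2+t_k^2+t_it_jt_k-4.\]
Let $F_0$ be the field generated by all the $t_i^2$ and $\Delta_P$. Given an embedding $\sigma:F_0\to\R$, we call $P$ \emph{$\sigma$-spherical} if $\sigma(t_i^2),\sigma(t_j^2),\sigma(t_k^2)\in(0,4)$ and $\sigma(\Delta_P)<0$.

\begin{theorem}\label{pants}
There is a semi-arithmetic $S\in\rT_g$ with $\ell_{\alpha_i}(S)=l_i$ for all $i$ if and only if:
\begin{enumerate}[label=(\roman*)]
\item all the $t_i^2$ and $\Delta_P$ are totally real algebraic integers;
\item for each embedding $\sigma$ of $F_0$, either all or none of the pairs of pants are $\sigma$-spherical.
\end{enumerate}
In that case the twist parameters of such surfaces are dense in $\R^{3g-3}$.
\end{theorem}

This gives the exact form of \cite[Theorem 1.1]{CD} for every simple curve.

\begin{cor}\label{simple}
Let $g\ge2$ and let $\alpha\subset\Sigma$ be an essential simple closed curve. Then
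\[\{\ell_\alpha(S)\mid S\in\rT_g\text{ is semi-arithmetic}\}=\begin{cases}\cL&\text{if $\alpha$ is nonseparating},\\ 2\cL&\text{if $\alpha$ is separating}.\end{cases}\]
\end{cor}

Some questions remain open. We control the real places at which the invariant quaternion algebra ramifies, but not the finite ones. For separating curves we do not control the field, and we do not determine the values of $\ell_\alpha$ for non-simple $\alpha$.

The article is organised as follows. Section \ref{back} collects the results that we quote. Theorem \ref{main} is proved in Section \ref{lengths}. In \S\ref{construction} we build one surface with the required length by gluing a one-holed torus to its image under a half-turn. Integrality of the half-turn is a Diophantine problem, which we solve in Appendix \ref{appA} by controlling the order of a unit modulo a prime, in the spirit of the arithmetic lemmas of \cite{BMS}. In \S\ref{deformation} we move this surface through $\ell_\alpha^{-1}(l)$ by twisting with units. Bending by units is a familiar way of preserving integrality (see, for example, \cite{BL}). Here the unit groups have rank at least $2$, so the available twists are dense. Theorem \ref{systole} is deduced in \S\ref{applications}.

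Section \ref{cuffs} contains the proofs of Theorem \ref{pants} and Corollary \ref{simple}. Its local step glues matrices having a unit off-diagonal entry, an idea also used in \cite{CL}. Its global step is a statement of Fekete--Szeg\H{o} type, of the kind developed by Robinson \cite{Rob} and Rumely \cite{Rum}. A direct proof of the case we need is given in Appendix \ref{appB}.

\section{Background}\label{back}

\subsection{Number theoretic tools}\label{numbers}

Totally real fields are regarded as subfields of $\R$, and $\id$ denotes the inclusion. We use Dirichlet's unit theorem, the approximation theorems and class field theory freely. Let $J_E$ be the id\`ele group of a number field $E$. For a prime $\fP$ of $E$, let $\iota(\fP)$ be an id\`ele which is a uniformiser at $\fP$ and $1$ elsewhere.

\begin{theorem}[Hecke, see {\cite[Chapter XV, \S5]{Lang}}]\label{hecke}
Let $\psi$ be a continuous homomorphism from $J_E$ to a compact abelian Lie group. Suppose that $\psi$ is trivial on $E^\times$ and on the subgroup $\R_{>0}$ at one Archimedean place. Then every nonempty open subset of $\psi(J_E)$ contains $\psi(\iota(\fP))$ for a set of primes $\fP$ of positive density, and hence for infinitely many primes of degree one over $\Q$.
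\end{theorem}

The condition at the Archimedean place ensures the usual hypothesis that the id\`eles of norm one surject onto $\psi(J_E)$. We also record a standard lemma.

\begin{lemma}\label{krasner}
Let $F$ be a totally real number field, $\cP$ a finite set of primes of $F$, and $E_\fp/F_\fp$ a finite extension for each $\fp\in\cP$. There is a totally real finite extension of $F$ all of whose completions above each $\fp\in\cP$ contain a copy of $E_\fp$.
\end{lemma}

\begin{proof}
Let $N$ be a common multiple of the degrees $[E_\fp:F_\fp]$. For $\fp\in\cP$, choose a monic separable polynomial of degree $N$ defining a product of copies of $E_\fp$. At each real place, choose one with $N$ distinct real roots. Approximate all of them by a monic polynomial over $F$, adjoin a root, and apply Krasner's lemma.
\end{proof}

\subsection{Semi-arithmetic Fuchsian groups}\label{semi}

For an element $\gamma$ of $\GL_2$ or $\PGL_2$ put
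\[\tau(\gamma)=\frac{(\tr\gamma)^2}{\det\gamma}-2.\]
A hyperbolic element of $\PSL(2,\R)$ with translation length $l$ has $\tau=2\cosh l$.

Let $\Gamma$ be a finitely generated, torsion-free, nonelementary Fuchsian group, and let $\Gamma^{(2)}$ be the subgroup generated by squares. The invariant trace field is $k\Gamma=\Q(\tr\Gamma^{(2)})=\Q(\tau(\Gamma))$. The \emph{invariant quaternion algebra} $A\Gamma$ is the $k\Gamma$-span of the preimage of $\Gamma^{(2)}$ in $\SL(2,\R)$. Neither changes on passing to a subgroup of finite index (see \cite{NR} and \cite[Chapter 3]{MR}). We say that $\Gamma$ is \emph{integral} if $\tau(\Gamma)$ consists of algebraic integers. It is enough to check this on the products of distinct elements of a finite generating set \cite[Lemma 2]{Tak}.

The arithmetic dimension of a semi-arithmetic group is the number of real places at which $A\Gamma$ splits. At each of the other places the algebra becomes Hamilton's quaternions, so that $|\sigma(\tau(\gamma))|\le2$ for all $\gamma\in\Gamma$. Thus every closed geodesic on a surface of type $(K,r)$ has its length in $\cL(K,r)$.

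By a \emph{$K$-form} we mean a four-dimensional $K$-subalgebra $A\subset\mathrm M(2,\R)$ which spans $\mathrm M(2,\R)$ over $\R$. We write $PA^\times$ for the image of $A^\times$ in $\PGL(2,\R)$. The identity $(\tr\gamma)\gamma=\gamma^2+1$ in $\SL_2$ shows that $\Gamma<P(A\Gamma)^\times$. Conversely, if $\Gamma<PA^\times$, then $k\Gamma\subset K$ and $A=K\cdot A\Gamma$.

\subsection{Gluing and twisting}\label{gluing}

Cut $\Sigma$ along disjoint simple closed curves $\alpha_i$. Let $P$ and $P'$ be the pieces on the two sides of $\alpha_i$, possibly equal, and let $c_i\in\pi_1P$ and $c_i'\in\pi_1P'$ represent $\alpha_i$ with the same orientation. Suppose that we are given representations $\rho_P:\pi_1P\to G$ of all the pieces, and elements $h_i\in G$ with
\begin{equation}\label{glue}
h_i\,\rho_{P'}(c_i')\,h_i^{-1}=\rho_P(c_i).
\end{equation}
These data define a representation of $\pi_1\Sigma$, which sends each element to a fixed word in the $h_i^{\pm1}$ and in values of the $\rho_P$. Replacing $\rho_P$ by $k_P\rho_Pk_P^{-1}$ and $h_i$ by $k_Ph_ik_{P'}^{-1}$ conjugates this representation.

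If $G=\PSL(2,\R)$ and the $\rho_P$ are holonomies of oriented hyperbolic structures with geodesic boundary, the result is a point of $\rT_g$. Multiplying $h_i$ on the left by a translation of signed length $s$ along the axis of $\rho_P(c_i)$ performs the Fenchel--Nielsen twist of length $s$ along $\alpha_i$. We need three classical facts.

\begin{enumerate}[label=(F\arabic*)]
\item\label{convex} If the simple closed geodesics $\beta$ and $\beta'$ cross, then $\ell_{\beta'}$ is strictly convex along each orbit of the twist flow of $\beta$ \cite{Ker}.
\item\label{dual} The Weil--Petersson symplectic form identifies the twist vector field of $\beta$ with a fixed nonzero multiple of $d\ell_\beta$ \cite{Wol}.
\item\label{four} A four-holed sphere contains non-peripheral simple closed curves $\beta_1,\dots,\beta_4$ such that, for a suitable numbering $\delta_1,\dots,\delta_4$ of its boundary curves, the functions $t_\beta=2\cosh(\ell_\beta/2)$ satisfy
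\[t_{\delta_1}t_{\delta_2}+t_{\delta_3}t_{\delta_4}=t_{\beta_1}t_{\beta_2}-t_{\beta_3}-t_{\beta_4}\]
(see \cite[\S5]{Gol}).
\end{enumerate}

\section{Lengths on semi-arithmetic surfaces of a given type}\label{lengths}

Throughout this section $K$ is a totally real field of degree $d\ge2$.

\begin{definition}
Let $l>0$ be such that $\tau=2\cosh l\in\cO_K$. We call $l$ \emph{$K$-flexible} if the group of elements of relative norm one in the ring $\cO_K[X]/(X^2-\tau X+1)$ has rank at least $2$.
\end{definition}

By Dirichlet's theorem, this rank equals
\begin{equation}\label{rank}
\begin{cases}\#\{\sigma:K\to\R\mid|\sigma(\tau)|>2\}&\text{if $\tau^2-4$ is not a square in $K$},\\ d-1&\text{otherwise}.\end{cases}
\end{equation}

\begin{lemma}\label{finite}
A bounded interval contains only finitely many $l>0$ with $2\cosh l\in\cO_K$ that are not $K$-flexible.
\end{lemma}

\begin{proof}
For such an $l$, either $|\sigma(\tau)|\le2$ for all $\sigma\neq\id$, or $K$ is quadratic and $e^l$ is a unit of $K$, with conjugate $\pm e^{-l}$. In both cases $|\sigma(\tau)|\le\tau$ for all $\sigma$. Only finitely many elements of $\cO_K$ have all their conjugates in a given bounded set.
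\end{proof}

\subsection{Construction}\label{construction}

The arithmetic input is the following proposition, proved in Appendix \ref{appA}.

\begin{prop}\label{dioph}
Let $\sigma_0\ne\id$ be an embedding of $K$ and let $W$ be the set of the $d-2$ embeddings other than $\id$ and $\sigma_0$. Let $M$ be a positive integer and let $I_\sigma\subset(-\infty,1)$ be a nonempty open interval for each $\sigma\in W$. There are $h,n\in\cO_K$ and a generator $\varpi<0$ of a prime ideal of $\cO_K$ such that:
\begin{enumerate}[label=(\alph*)]
\item $n+h^2-2nh=\varpi$;
\item $\varpi$ divides $h$, $\varpi$ divides $n$ exactly once, and $M$ divides $n$;
\item $1<n<\sigma_0(n)$, and $\sigma(n)\in I_\sigma$ for all $\sigma\in W$.
\end{enumerate}
\end{prop}

\begin{prop}\label{seed}
Let $g\ge2$, let $\alpha\subset\Sigma$ be a nonseparating simple closed curve, and let $l>0$ satisfy $\tau=2\cosh l\in\cO_K$. Let $R$ be a set of at most $d-2$ embeddings $\sigma$ with $|\sigma(\tau)|<2$. There is a semi-arithmetic surface $S=\Gamma\backslash\Hy\in\rT_g$ such that:
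\begin{enumerate}[label=(\roman*)]
\item $\ell_\alpha(S)=l$ and $k\Gamma=K$;
\item the real places at which $A\Gamma$ ramifies are those of $R$;
\item some separating simple closed geodesic disjoint from $\alpha$ has $K$-flexible length.
\end{enumerate}
\end{prop}

\begin{proof}
Put $x=\tau-2>0$ and let $M$ be a positive integer divisible by $x$ in $\cO_K$. Choose $\sigma_0\notin R\cup\{\id\}$. Apply Proposition \ref{dioph} with
\[I_\sigma=(0,-\sigma(x)/4)\quad\text{for }\sigma\in R,\qquad I_\sigma=(-\infty,0)\quad\text{for }\sigma\in W\setminus R.\]
Then $y=4n/x$ is a positive element of $\cO_K$. Put $\lambda=e^{l/2}$, $s=\sqrt y$ and $c=\sqrt{y+1}$. The numbers $\lambda^{\pm1},s,c$ are algebraic integers, and $\lambda-\lambda^{-1}=\sqrt x$. Consider the matrices
\[a=\begin{pmatrix}\lambda&0\\0&\lambda^{-1}\end{pmatrix},\quad b=\begin{pmatrix}c&s\\s&c\end{pmatrix},\quad p=\begin{pmatrix}0&\lambda\\\lambda^{-1}&0\end{pmatrix},\quad q=\begin{pmatrix}c&-s\\s&-c\end{pmatrix}.\]

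\medskip\noindent\emph{Step 1: an integral surface of genus $2$.}
We have $p^2=q^2=1$ and $pq=abJ$, where $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Conjugation by $J$ inverts both $a$ and $b$. Hence
\begin{equation}\label{pq}
\tr(pq)=s\sqrt x=2\sqrt n,\qquad pq+qp=2\sqrt n,\qquad(pq)^2=-[a,b].
\end{equation}
In particular $\tr[a,b]=2-4n<-2$. Therefore $\langle a,b\rangle$ is the holonomy group of a hyperbolic one-holed torus $T$, with geodesic boundary represented by $[a,b]$ (see \cite[\S4]{Gol}). The element $a$ represents a nonseparating simple closed geodesic of length $l$ in $T$.

Now define
\[w=\frac{\sqrt n\,p-h\,q}{\sqrt{-\varpi}}.\]
This is a real matrix of trace zero. By \eqref{pq} and (a),
\[w^2=\frac{n+h^2-2nh}{-\varpi}=-1,\]
so $w\in\SL(2,\R)$ is a half-turn. By (b), its entries are algebraic integers.

Both $v=p$ and $v=q$ satisfy $v(pq)=(pq)^{-1}v$, so the same holds for $v=w$. Thus $w[a,b]w^{-1}=[a,b]^{-1}$. It follows that $w$ reverses the axis of $[a,b]$ and exchanges its two sides. Glue two copies of $T$ by the orientation-reversing isometry of $\partial T$ induced by $w$. We obtain a closed hyperbolic surface of genus $2$, whose group is
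\[\Gamma_2=\langle a,\ b,\ waw^{-1},\ wbw^{-1}\rangle.\]
The generators have determinant one and algebraic integer entries, so $\Gamma_2$ is integral.

\medskip\noindent\emph{Step 2: the invariants.}
The matrices
\[\mathbf i=(\lambda^2-\lambda^{-2})\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad\mathbf j=sc\begin{pmatrix}0&1\\1&0\end{pmatrix}\]
anticommute, and they generate a $K$-form
\[A\cong\left(\frac{\tau^2-4,\ y(y+1)}{K}\right).\]
We have $2(\lambda+\lambda^{-1})a=\tau+2+\mathbf i$ and $cb=y+1+\mathbf j$, while $q$ is a real multiple of $b\mathbf i$. So $a,b,q$ define elements of $PA^\times$, and $[a,b]\in A$. By \eqref{pq}, $2\sqrt n\,pq=(pq)^2+1=1-[a,b]$. Hence
\[\sqrt{-\varpi}\,wq=\sqrt n\,pq-h\in A,\]
and $w$ too defines an element of $PA^\times$. Thus $\Gamma_2<PA^\times$ and $k\Gamma_2\subset K$.

The field $k\Gamma_2$ contains $\tr[a,b]$, hence $n$. By (c), no embedding other than $\id$ fixes $n$, so $\Q(n)=K$. Therefore $\Gamma_2$ is semi-arithmetic, with $k\Gamma_2=K$ and $A\Gamma_2=A$.

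The algebra $A$ ramifies at $\sigma$ if and only if $|\sigma(\tau)|<2$ and $-1<\sigma(y)<0$. This is equivalent to
\[0<\sigma(n)<-\sigma(x)/4<1,\]
which by (c) holds exactly for $\sigma\in R$.

Next, let $\tau'=\tau([a,b])=(4n-2)^2-2$. Then $\tau'^2-4=16(4n-2)^2n(n-1)$ has odd valuation at $\varpi$, so it is not a square in $K$. Moreover $\tau'>2$ and $\sigma_0(\tau')>2$. By \eqref{rank}, the length of $\partial T$ is $K$-flexible.

\medskip\noindent\emph{Step 3: arbitrary genus.}
As in \cite{CD}, we pass to a cyclic covering. Let $\Gamma$ be the kernel of the homomorphism $\Gamma_2\to\Z/(g-1)\Z$ which sends $waw^{-1}$ to $1$ and the other three generators to $0$. The surface $S=\Gamma\backslash\Hy$ has genus $g$ and the same invariant field and algebra, and it contains an isometric lift of $T$. The mapping class group is transitive on nonseparating simple closed curves, so we may mark $S$ in such a way that $\alpha$ is the copy of $a$ in this lift.
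\end{proof}

\subsection{Deformation}\label{deformation}

\begin{lemma}\label{twist}
Let $A$ be a $K$-form and let $S=\Gamma\backslash\Hy\in\rT_g$, where $\Gamma<PA^\times$ is integral. Let $\beta$ be a simple closed geodesic of $K$-flexible length, and let $\Gamma_s$ be the group obtained by a twist of length $s$ along $\beta$.
\begin{enumerate}[label=(\roman*)]
\item There is a dense subgroup $U\subset\R$ such that, for $s\in U$, the group $\Gamma_s$ is integral and contained in $PA^\times$.
\item If $k\Gamma=K$, then the set of $s\in U$ with $k\Gamma_s=K$ is dense in $\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\mathfrak O$ be the $\cO_K$-span of the preimage of $\Gamma^{(2)}$ in $\SL(2,\R)$. It is a subring of $A$ which contains a $K$-basis and has traces in $\cO_K$. Since the trace form is nondegenerate, $\mathfrak O$ is an order. It is normalised by $\Gamma$.

Let $c\in\mathfrak O$ be the square of a matrix in $\SL(2,\R)$ representing $\beta$, so that $\tr c=2\cosh\ell_\beta(S)$. Consider the group of elements of $\cO_K[c]$ with determinant one and positive eigenvalues. These are translations along the axis of $c$, and the signed translation length identifies the group with a subgroup $U\subset\R$. By flexibility $U$ has rank at least $2$, so it is dense. Write $z_s$ for the matrix corresponding to $s\in U$.

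By \S\ref{gluing}, $\Gamma_s$ lies in $\langle\Gamma,z_s\rangle$, a subgroup of $PA^\times$ which normalises $\mathfrak O$. For $\gamma$ in this subgroup, $\tau(\gamma)+2$ is the trace of the $K$-linear map $v\mapsto\gamma v\gamma^{-1}$ of $A$. This map preserves the lattice $\mathfrak O$, so $\tau(\gamma)\in\cO_K$.

(ii) Let $\rho_s:\pi_1\Sigma\to\Gamma_s$ be the twisted holonomy. For each $\sigma\ne\id$, choose $\gamma_\sigma\in\pi_1\Sigma$ such that $\sigma$ moves $\tau(\rho_0(\gamma_\sigma))$. Define, for $s\in U$,
\[\Phi(s)=\prod_{\sigma\ne\id}\Big(\sigma\big(\tau(\rho_s(\gamma_\sigma))\big)-\tau(\rho_s(\gamma_\sigma))\Big).\]
Then $\Phi(0)\ne0$, and $k\Gamma_s=K$ whenever $\Phi(s)\ne0$.

Write $z_s=u+vc$ with $u,v\in K$, so that $z_s^{-1}=u+vc^{-1}$. Each $\tau(\rho_s(\gamma))$ is a polynomial in $u,v$ with coefficients in $K$. Furthermore, $\sigma(u)$ and $\sigma(v)$ are fixed linear combinations of the images of $z_s$ under the two ring homomorphisms $K[c]\to\C$ extending $\sigma$. Therefore $\Phi=\sum_{k=1}^Na_k\chi_k$, with $N\ge1$, nonzero constants $a_k$ and distinct homomorphisms $\chi_k:U\to\C^\times$.

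It suffices to show that no such sum vanishes identically on $U\cap I$, for a nonempty open interval $I$. We use Dedekind's induction on $N$, the case $N=1$ being clear. A dense subgroup of $\R$ is generated by its elements in any neighbourhood of $0$. So if $N\ge2$, there is $s_0\in U$ with $\chi_1(s_0)\ne\chi_2(s_0)$ and with $|s_0|$ smaller than the length of $I$. If $\Phi$ vanished on $U\cap I$, then $\Phi(s+s_0)-\chi_1(s_0)\Phi(s)$ would be a shorter nonempty sum of the same kind, vanishing on $U\cap I\cap(I-s_0)$.
\end{proof}

Fix a nonseparating simple closed curve $\alpha$ and a number $l>0$. Fenchel--Nielsen coordinates show that $Z=\ell_\alpha^{-1}(l)$ is a connected manifold of dimension $6g-7$. Let $\cC$ be the set of isotopy classes of essential simple closed curves which are disjoint from $\alpha$ and different from it. Their twist flows preserve $Z$.

\begin{lemma}\label{transitive}
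The group generated by the twist flows of the curves in $\cC$ acts transitively on $Z$.
\end{lemma}

\begin{proof}
We show that the twist vector fields span the tangent space of $Z$ at every point $S$. All orbits are then open, and the lemma follows by connectedness. By \ref{dual}, we must check that the span $V\subset T_S^*\rT_g$ of the differentials $d\ell_\beta$, $\beta\in\cC$, has dimension at least $6g-7$.

Complete $\alpha=\alpha_1$ to a pants decomposition $\alpha_1,\dots,\alpha_{3g-3}$, with twist coordinates $\theta_i$. Clearly $d\ell_{\alpha_i}\in V$ for $i\ge2$. Since $\Sigma\setminus\alpha$ is connected, a pair of pants adjacent to $\alpha$ is joined to a different pair of pants along a cuff other than $\alpha$. Together they form a four-holed sphere. One or two of its boundary curves equal $\alpha$, and the others belong to $\cC$. Differentiating \ref{four}, we find that a positive multiple of $d\ell_\alpha$ lies in $V$.

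For each $i\ge2$, choose $\beta_i\in\cC$ which crosses $\alpha_i$ and no other cuff. Then $\partial\ell_{\beta_i}/\partial\theta_j=0$ for $j\ne i$. By \ref{convex}, after replacing $\beta_i$ if necessary by its image under the Dehn twist along $\alpha_i$, we have $\partial\ell_{\beta_i}/\partial\theta_i\ne0$ at $S$. The $3g-3$ differentials $d\ell_{\alpha_i}$ and the $3g-4$ differentials $d\ell_{\beta_i}$ are thus independent elements of $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We saw in \S\ref{semi} that the values lie in $\cL(K,r)$. Conversely, let $l\in\cL(K,r)$. No conjugate of $2\cosh l$ equals $\pm2$, so there is a set $R$ of exactly $d-r$ embeddings with $|\sigma(2\cosh l)|<2$.

For $\beta\in\cC$, let $\cG_\beta$ be the set of semi-arithmetic surfaces of type $(K,r)$ in $Z$ on which $\beta$ has $K$-flexible length. By Proposition \ref{seed}, at least one of these sets is nonempty. If $S\in\cG_\beta$, then Lemma \ref{twist} shows that $\cG_\beta$ contains a dense subset of the orbit of $S$ under the twist flow of $\beta$. Hence the closure $\overline{\cG_\beta}$ is invariant under that flow.

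Suppose that $\beta'\in\cC$ crosses $\beta$. By \ref{convex}, $\ell_{\beta'}$ takes each value at most twice on the orbit just considered. By Lemma \ref{finite}, all but finitely many points of $\cG_\beta$ in a compact arc of that orbit belong to $\cG_{\beta'}$. Thus $S\in\overline{\cG_{\beta'}}$, and by symmetry $\overline{\cG_\beta}=\overline{\cG_{\beta'}}$.

Any two curves of $\cC$ are both crossed by a third one. For instance, take the image of a curve under a high power of a pseudo-Anosov map of the connected surface $\Sigma\setminus\alpha$. So all the closures $\overline{\cG_\beta}$ coincide. This common closure is nonempty and invariant under all the twist flows of Lemma \ref{transitive}. It is therefore equal to $Z$.
\end{proof}

\begin{rmk}\label{sharp}
For $r=1$ the density statement fails, since there are only finitely many arithmetic surfaces of genus $g$. The description of the values fails too. For example, the cardinality of $\cL(\Q,1)\cap(0,L)$ grows exponentially with $L$, whereas the number of simple closed geodesics of length at most $L$ on finitely many surfaces grows polynomially \cite{Riv}.
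\end{rmk}

\subsection{Applications}\label{applications}

To deduce Theorem \ref{systole}, we need an open piece of a hypersurface $\ell_\alpha^{-1}(l)$ on which $\alpha$ is a shortest geodesic. We begin with a standard cut and paste argument.

\begin{lemma}\label{disjoint}
Let $\beta$ be a separating simple closed geodesic of length $\sys(S)$ on $S\in\rT_g$. Then $\beta$ is disjoint from every other closed geodesic of length $\sys(S)$, and from every shortest nonseparating simple closed geodesic.
\end{lemma}

\begin{proof}
Two distinct shortest closed geodesics of a closed surface meet at most once, and $\beta$ has even intersection with every curve. This proves the first assertion.

For the second, note that the shorter arc $c$ of $\beta$ between two of its points minimises distance in $S$. Indeed, a shorter path would form loops of length less than $\sys(S)$ with both arcs of $\beta$, and $\beta$ would be contractible.

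A shortest nonseparating simple closed geodesic $\alpha$ is shortest among all closed curves that are nonzero in $H_1(S;\Z/2\Z)$, as one sees by splitting curves at their self-intersections. If $\alpha$ crosses $\beta$, it does so in at least two points. These divide $\alpha$ into arcs $\alpha'$ and $\alpha''$, and they are joined by an arc $c$ as above. One of the loops $\alpha'\cup c$ and $\alpha''\cup c$ is nonzero modulo $2$. It is no longer than $\alpha$ and has corners, so it can be shortened. This is a contradiction.
\end{proof}

\begin{prop}\label{face}
For every $l\in(0,s_g)$ there is a nonseparating simple closed curve $\alpha$ such that $\sys=l$ on a nonempty open subset of $\ell_\alpha^{-1}(l)$.
\end{prop}

\begin{proof}
The open set $\Omega=\{\sys>l\}\subset\rT_g$ is nonempty. By Mumford's compactness theorem, $\overline\Omega$ is compact modulo the mapping class group. Hence the length of the shortest nonseparating simple closed geodesic attains its minimum over $\overline\Omega$, say at a surface $S_0$ and a curve $\alpha_0$.

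Let $\beta_1,\dots,\beta_k$ be the separating closed geodesics of length $l$ on $S_0$, and let $\alpha_1,\dots,\alpha_m$ be the nonseparating ones. Either list may be empty. All these curves are simple because $\sys(S_0)\ge l$. By Lemma \ref{disjoint}, the curves $\alpha_0,\beta_1,\dots,\beta_k$ belong to a pants decomposition. In the corresponding Fenchel--Nielsen coordinates, take an open box $B_0$ around $S_0$ on which all closed geodesics other than $\beta_1,\dots,\beta_k,\alpha_1,\dots,\alpha_m$ have length greater than $l$. The set
\[B=\{S\in B_0\mid\ell_{\beta_j}(S)>l\text{ for all }j\}\]
is again a box. It meets $\Omega$, since it contains $B_0\cap\Omega$. It also contains points where $\ell_{\alpha_0}<\ell_{\alpha_0}(S_0)$, so $B\not\subset\overline\Omega$ by the choice of $S_0$.

The set $B\cap\{\sys=l\}$ is the union of the relatively closed sets
\[Y_i=\{S\in B\mid\sys(S)=\ell_{\alpha_i}(S)=l\},\qquad1\le i\le m.\]
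Suppose that each $Y_i$ has empty interior in the smooth hypersurface $\ell_{\alpha_i}^{-1}(l)$. Removing a closed nowhere dense subset of a hypersurface from a connected open set leaves a connected dense open subset. Applying this $m$ times, we see that $B\cap\{\sys\ne l\}$ is connected and dense in $B$. Since it meets $\Omega$, it lies in $\Omega$. Then $B\subset\overline\Omega$, a contradiction. So some $Y_i$ has nonempty interior in $\ell_{\alpha_i}^{-1}(l)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{systole}]
The condition $l\in\cL(K,r)$ is necessary by \S\ref{semi}. If it holds, then by Theorem \ref{main} the open set given by Proposition \ref{face} contains a semi-arithmetic surface of type $(K,r)$.

For the last assertion, let $l\in\cL$. Then $l\in\cL(K,[K:\Q])$ for any totally real $K\neq\Q$ containing $\cosh l$, and $l<s_g$ for some $g$ because the numbers $s_g$ are unbounded \cite{BS}.
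\end{proof}

\begin{rmk}
The maximum $s_2=2\cosh^{-1}(1+\sqrt2)$ is attained by the Bolza surface \cite{Jen}, which is arithmetic. So the set of systoles of semi-arithmetic surfaces of genus $2$ is exactly $\cL\cap(0,s_2]$. In general, Theorem \ref{systole} leaves only the single value $s_g$ undecided.
\end{rmk}

\section{Semi-arithmetic surfaces with prescribed cuff lengths}\label{cuffs}

We shall first find suitable twist parameters at each prime separately, and then approximate them by totally real numbers. The next two lemmas serve these two purposes.

\begin{lemma}\label{local}
Let $\cR$ be the valuation ring of an algebraic closure of a $p$-adic field, and let $t,t',t''\in\cR$. There are $X,Y\in\SL(2,\cR)$ such that $X,Y,XY$ have traces $t,t',t''$ and none of them is scalar modulo the maximal ideal.
\end{lemma}

\begin{proof}
Choose a unit $\lambda$ with $\lambda+\lambda^{-1}=t$. The residue field is infinite, so there is $b\in\cR$ such that $b(b^2+t''b+1)$ is a unit. Put
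\[X=\begin{pmatrix}\lambda&1\\0&\lambda^{-1}\end{pmatrix},\qquad Y=\begin{pmatrix}a&b\\t''-\lambda a-\lambda^{-1}(t'-a)&t'-a\end{pmatrix}.\]
The three traces are correct for every $a$. The equation $1-\det Y=0$ is monic quadratic in $a$, so it has a solution in $\cR$. The upper right entries of $X$ and $Y$ are units. That of $XY$ is $\lambda b+t'-a$. If it vanished in the residue field, substitution would give $1=\det Y\equiv-b^2-t''b$, contrary to the choice of $b$.
\end{proof}

\begin{lemma}\label{fekete}
Let $F$ be a totally real number field, let $D\in\cO_F$ be positive, and let $\cP$ be a finite set of primes of $F$ containing the divisors of $2D$. Let $\delta>0$, and for $\fp\in\cP$ let $y_\fp\in F_\fp$ satisfy $y_\fp^2\ne D$. There is a totally real algebraic number $y$, with $y^2>D$, such that:
\begin{enumerate}[label=(\roman*)]
\item for $\fp\in\cP$, all the $F$-conjugates of $y$ in $\overline{F_\fp}$ are at distance less than $\delta$ from $y_\fp$;
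\item $(y+\sqrt D)/(y-\sqrt D)$ is a unit at all primes not above $\cP$.
\end{enumerate}
\end{lemma}

This lemma is proved in Appendix \ref{appB}.

\begin{proof}[Proof of Theorem \ref{pants}]
The group $\Gamma_P$ of a hyperbolic pair of pants with cuff lengths $l_i,l_j,l_k$ is generated by matrices $X,Y$ such that $X,Y,XY$ have traces $t_i,t_j,-t_k$. Then $\tr[X,Y]-2=\Delta_P>0$. By \cite[\S3.5 and Theorem 3.6.2]{MR},
\[k\Gamma_P=\Q(t_i^2,t_j^2,t_k^2,\Delta_P),\qquad A\Gamma_P\cong\left(\frac{t_i^2(t_i^2-4),\ t_i^2t_j^2\Delta_P}{k\Gamma_P}\right),\]
and the same holds for every ordering of the cuffs. Hence $A\Gamma_P$ ramifies at a real embedding $\sigma$ exactly when $P$ is $\sigma$-spherical.

If $S=\Gamma\backslash\Hy$ is semi-arithmetic with the given cuff lengths, then $F_0\subset k\Gamma$ and $A\Gamma\cong A\Gamma_P\otimes k\Gamma$ for every $P$. Every embedding of $F_0$ extends to a real embedding of $k\Gamma$, so (i) and (ii) hold. We now assume (i) and (ii) and construct $S$.

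\medskip\noindent\emph{Step 1: gluing over a totally real field.}
By Lemma \ref{krasner}, there is a totally real extension $F/F_0$ having even local degrees above every prime at which some $F_0\cdot A\Gamma_P$ ramifies. The $F$-forms $F\cdot A\Gamma_P$ are then unramified at all finite places. By (ii) they ramify at the same real places, so they are isomorphic. By the Skolem--Noether theorem, they are conjugate under $\GL(2,\R)$ to a single $F$-form $A$. Since $A^\times$ has elements of negative determinant, the conjugations can be chosen to preserve orientation. So all the oriented pairs of pants have holonomies $\rho_P$ with values in $PA^\times$.

Take $c_i,c_i'$ as in \S\ref{gluing}. Put $\tau_i=2\cosh l_i$, $D_i=\tau_i^2-4$, and
\[\mathbf j_i=2\rho_P(c_i)^2-\tau_i,\qquad\mathbf j_i'=2\rho_{P'}(c_i')^2-\tau_i,\]
where the squares are those of lifts to $\SL(2,\R)$. These are elements of $A$ with trace zero and square $D_i$. Thus $h_i\mathbf j_i'h_i^{-1}=\mathbf j_i$ for some $h_i\in A^\times$, and this is equivalent to \eqref{glue}. As $\det\mathbf j_i=-D_i<0$, we may replace $h_i$ by $\mathbf j_ih_i$ if necessary and assume that $\det h_i>0$.

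For $y=(y_1,\dots,y_{3g-3})$, let $\rho_y$ be the representation glued from the $\rho_P$ and the elements $(y_i-\mathbf j_i)h_i$. If the $y_i$ are totally real and $y_i^2>D_i$, then $\rho_y$ defines a point of $\rT_g$ with the given cuff lengths. Its invariant trace field lies in the totally real field $F(y)$. It remains to choose $y$ so that
\[f_\gamma(y)=\tau(\rho_y(\gamma))\]
is an algebraic integer for each of the finitely many products $\gamma$ of distinct elements of a fixed generating set of $\pi_1\Sigma$.

Each $f_\gamma$ is a polynomial over $F$ in the $y_i$ and the $(y_i^2-D_i)^{-1}$. It is also a Laurent polynomial, with algebraic coefficients, in the variables
\[u_i=\frac{y_i+\sqrt{D_i}}{y_i-\sqrt{D_i}}.\]
Indeed, $y_i-\mathbf j_i$ is proportional to the matrix $e_++u_ie_-$ of determinant $u_i$, where $e_\pm=(1\pm\mathbf j_i/\sqrt{D_i})/2$. Let $\cP$ be a finite set of primes of $F$ which contains the divisors of all the $2D_i$, and outside which the coefficients of these Laurent polynomials are integral.

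\medskip\noindent\emph{Step 2: local solutions.}
Let $\fp\in\cP$, let $\cR$ be the valuation ring of $\overline{F_\fp}$, and identify $A\otimes_F\overline{F_\fp}$ with a matrix algebra. Each $\rho_P$ lifts to a representation into $\SL(2,\overline{F_\fp})$ with integral boundary traces. This lift is irreducible because $\Delta_P\ne0$, so it is determined up to conjugacy by those three traces. By Lemma \ref{local}, some conjugate $k_P\rho_Pk_P^{-1}$ has values in $\SL(2,\cR)$, and its boundary elements have non-scalar reduction.

A $2\times2$ matrix over $\cR$ with non-scalar reduction is conjugate under $\GL(2,\cR)$ to the companion matrix of its characteristic polynomial. The two matrices attached to the sides of $\alpha_i$ have the same trace up to sign. So there is a solution $h_i^*$ of \eqref{glue} in $\PGL(2,\overline{F_\fp})$ with $k_Ph_i^*k_{P'}^{-1}\in\PGL(2,\cR)$. The representation glued with the $h_i^*$ is conjugate into $\PGL(2,\cR)$, so all its values of $\tau$ lie in $\cR$.

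The element $h_i^*h_i^{-1}$ commutes with the matrix $\mathbf j_i$. It is therefore trivial or represented by $y_{\fp,i}-\mathbf j_i$, for some $y_{\fp,i}\in\overline{F_\fp}$ with $y_{\fp,i}^2\ne D_i$. Integrality of finitely many continuous functions is an open condition, so a small perturbation removes the trivial case. We obtain a point $y_\fp=(y_{\fp,i})_i$ at which all the $f_\gamma$ are integral.

Using Lemma \ref{krasner} again, we enlarge $F$, and replace $\cP$ by the set of primes above it, so that each $y_\fp$ can be taken with coordinates in $F_\fp$. Choose $\delta>0$ such that, for every $\fp\in\cP$, the $f_\gamma$ are defined and integral on the polydisc of radius $\delta$ around $y_\fp$ in $\overline{F_\fp}^{\,3g-3}$.

\medskip\noindent\emph{Step 3: a global solution.}
For each $i$, let $y_i$ be given by Lemma \ref{fekete} for $D_i$ and the points $y_{\fp,i}$. The numbers $f_\gamma(y)$ are integral above $\cP$ by the choice of $\delta$. They are integral at all other primes because the $u_i$ are units there. Hence $\rho_y$ defines a semi-arithmetic surface $S=\Gamma\backslash\Hy$ with the given cuff lengths.

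\medskip\noindent\emph{Step 4: density.}
Let $K$ be a totally real extension of $k\Gamma$ of degree at least $3$. At least three embeddings of $K$ fix all the $\tau_i$, so every $l_i$ is $K$-flexible by \eqref{rank}. Apply Lemma \ref{twist}(i), with the $K$-form $K\cdot A\Gamma$, to each cuff in turn. This gives semi-arithmetic surfaces for a dense set of twist parameters.
\end{proof}

\begin{rmk}
Condition (ii) does not follow from (i). In genus $2$, let $\alpha_1$ be separating and take $t_1=t_2=1+\sqrt2$ and $t_3=3$. For the nontrivial embedding $\sigma$ of $\Q(\sqrt2)$, the pair of pants adjacent to $\alpha_2$ is $\sigma$-spherical and the other one is not. So no semi-arithmetic surface has these cuff lengths.
\end{rmk}

\begin{proof}[Proof of Corollary \ref{simple}]
The nonseparating case follows from Theorem \ref{main}. A separating curve $\alpha$ is represented by a product of commutators, which lies in $\Gamma^{(2)}$. So if $S$ is semi-arithmetic, then $2\cosh(\ell_\alpha(S)/2)$ is a totally real algebraic integer, that is, $\ell_\alpha(S)\in2\cL$.

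Conversely, let $l_1\in2\cL$. Complete $\alpha=\alpha_1$ to a pants decomposition and take $t_i=3$ for $i\ge2$. Condition (i) of Theorem \ref{pants} holds. Every pair of pants has a cuff with $t_i^2=9$, so none is $\sigma$-spherical for any $\sigma$, and (ii) holds as well.
\end{proof}

\appendix

\section{}\label{appA}

Here we prove Proposition \ref{dioph}, keeping its notation.

\begin{lemma}\label{prime}
Let $N$ be a positive integer and let $\eta\ne1$ be a totally positive unit of $K$. For $\sigma\in W$, let $I'_\sigma\subset(0,\infty)$ be a nonempty open interval. There is a generator $\varpi$ of a prime ideal of $\cO_K$ such that
\[\varpi\equiv1\pmod N,\quad\varpi<0,\quad\sigma_0(\varpi)<0,\quad\sigma(\varpi)\in I'_\sigma\ \ (\sigma\in W),\]
and $\eta$ has even order modulo $\varpi$.
\end{lemma}

\begin{proof}
Let $G$ be the quotient of $J_K$ by the product of $K^\times$, the group of finite unit id\`eles congruent to $1$ modulo $N$, and the group $\R_{>0}$ at the place $\id$. It is a compact abelian Lie group. Its identity component $G^0$ is the image of the positive Archimedean id\`eles. The Artin map identifies $G/G^0$ with $\mathrm{Gal}(H/K)$, where $H\subset\C$ is the narrow ray class field of modulus $N$.

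Let $\Omega\subset G$ be the set of classes of the Archimedean id\`eles $x^{-1}$ with $x_\id<0$, $x_{\sigma_0}<0$ and $x_\sigma\in I'_\sigma$ for $\sigma\in W$. This set is open. It lies in the component corresponding to $cc_0$, where $c$ and $c_0$ are the complex conjugations at $\id$ and $\sigma_0$ in the maximal abelian extension of $K$. If $\fp\nmid N$ and the class of $\iota(\fp)$ lies in $\Omega$, then by the definition of $G$ the ideal $\fp$ has a generator satisfying the displayed conditions.

Choose a power $m\ge2$ of $2$ such that the positive real number $\theta=\eta^{1/m}$ satisfies $\theta^2\notin K$. This is possible because the unit group is finitely generated. Let $\zeta$ be a primitive $m$-th root of unity. Then $\theta\notin H(\zeta)$. Otherwise the real field $K(\theta)$ would be Galois over $K$, the conjugates of $\theta$ would be among $\pm\theta$, and $\theta^2$ would lie in $K$.

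Consequently the Galois extension $E'=H(\zeta,\theta)$ of $K$ has an automorphism $\phi$ which restricts to $cc_0$ on $H(\zeta)$ and moves $\theta$. Both $c$ and $c_0$ invert $\zeta$, so $\phi$ fixes $\zeta$. This is the reason for using two real places. Let $E$ be the fixed field of $\phi$, and define
\[\psi:J_E\to G\times\mathrm{Gal}(E'/E)\]
by the norm to $K$ in the first factor and the Artin map in the second. It is trivial on $E^\times$ and on $\R_{>0}$ at any place above $\id$.

The identity component of the Archimedean id\`eles of $E$ maps onto $G^0\times\{1\}$. An id\`ele with Artin symbol $\phi$ has a norm whose Artin symbol in $H$ is $cc_0$. Hence $\psi(J_E)$ contains $\Omega\times\{\phi\}$. By Theorem \ref{hecke}, there is a prime $\fP\nmid2N$ of $E$ of degree one, unramified over $\Q$ and in $E'$, with $\psi(\iota(\fP))\in\Omega\times\{\phi\}$. The prime $\fp$ of $K$ below it has $K_\fp=E_\fP$, so it has a generator $\varpi$ as above.

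If $\eta$ had odd order modulo $\fp$, it would be an $m$-th power modulo $\fp$, and hence in $E_\fP$ by Hensel's lemma. Since $\zeta\in E$, the polynomial $X^m-\eta$ would split over $E_\fP$. The Frobenius element $\phi$ would then fix $\theta$, which it does not.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dioph}]
Let $U$ be the group of totally positive units congruent to $1$ modulo $2M$. It is free abelian of rank $d-1$. Define $\Lambda:U\to\R^W$ by $\Lambda(u)=(\log\sigma(u))_{\sigma\in W}$. The identity component $B$ of the closure of $\Lambda(U)$ is a vector subspace, and it is open in that closure. Put $U^0=\Lambda^{-1}(B)$. Then $\Lambda(U^0)$ is dense in $B$, and $U/U^0$ embeds as a discrete subgroup of $\R^W/B$. So $U/U^0$ has rank at most $d-2$, and $U^0$ is infinite.

Choose $\eta\in U^0\setminus\{1\}$ and apply Lemma \ref{prime} with $N=2M$ and $I'_\sigma=1-I_\sigma$. Since $\eta$ has even order modulo $\varpi$, some power $\eta^j$ is congruent to $-1$. Let $k$ be the order of $(\cO_K/\varpi)^\times$. The coset $\eta^j(U^0)^k$ is infinite, and its image under $\Lambda$ is dense in $B$. We can therefore find a sequence of distinct units $\varepsilon\in U$ such that
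\[\varepsilon\equiv-1\pmod\varpi,\qquad\sigma(\varepsilon)\to1\quad(\sigma\in W).\]
These units have norm one, so $\varepsilon\,\sigma_0(\varepsilon)\to1$. Only finitely many units have all their conjugates in a given bounded set, so $|\log\varepsilon|\to\infty$. Replacing some terms by their inverses, we may assume that $\varepsilon\to\infty$.

Define the elements of $\cO_K$
\[h=\frac{1+\varepsilon}2,\qquad n=\frac{h^2-\varpi}\varepsilon=\frac\varepsilon4+\frac12+\frac{1-4\varpi}{4\varepsilon}.\]
Then $n+h^2-2nh=h^2-n\varepsilon=\varpi$, which is (a). As $\varpi$ is prime to $2$, it divides $h$, and so it divides $n$ exactly once. Also $h\equiv\varpi\equiv1\pmod M$, so $M$ divides $n$. This is (b). Finally, along our sequence,
\[\frac n\varepsilon\to\frac14,\qquad\frac{\sigma_0(n)}\varepsilon\to\frac14-\sigma_0(\varpi)>\frac14,\qquad\sigma(n)\to1-\sigma(\varpi)\in I_\sigma\quad(\sigma\in W).\]
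Thus (c) holds for all sufficiently late terms.
\end{proof}

\section{}\label{appB}

\begin{proof}[Proof of Lemma \ref{fekete}]
Let $L=F[Y]/(Y^2-D)$, which is a field or a product of two copies of $F$. For $\fp\in\cP$, the class $z_\fp$ of $y_\fp-Y$ is invertible in $L\otimes F_\fp$. Choose a compact open subgroup $V_\fp$ of $(L\otimes F_\fp)^\times$ so small that every element of $z_\fp V_\fp$ has the form $c(y'-Y)$, with $c\ne0$ and $|y'-y_\fp|<\delta$. Ray class groups are finite, so there are an even integer $N\ge4$ and an element $\xi\in L^\times$ which is a unit outside $\cP$ and lies in $z_\fp^NV_\fp$ for each $\fp\in\cP$.

Let $\cA$ be the affine space of polynomials of degree at most $N$ that are congruent to $\xi$ modulo $Y^2-D$. Since $2D$ is a unit outside $\cP$, the element $\xi$ is represented by a polynomial $f_0$ of degree at most one whose coefficients are integral outside $\cP$. We give $\cA$ coordinates by writing its elements as $f=f_0+(Y^2-D)f_1$, with $\deg f_1\le N-2$. We now define nonempty open sets $\Omega_v\subset\cA(F_v)$ for $v\in\cP$ and for the real places $v$.

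For $\fp\in\cP$, let $\Omega_\fp$ consist of the polynomials of degree $N$ all of whose roots are at distance less than $\delta$ from $y_\fp$. By the choice of $\xi$, it contains a polynomial $c(y_\fp-Y)^{N-1}(y'-Y)$.

At a real place where $D<0$, let $\Omega_v$ consist of the polynomials with $N$ distinct real roots. Here $L\otimes F_v=\C$. As $y$ runs over $\R$, the argument of $y-\sqrt D$ runs over the nonzero elements of $\R/\pi\Z$. Choosing $N$ distinct such elements with sum $\arg\xi$, and then a real leading coefficient, we obtain a point of $\Omega_v$.

At a real place where $D>0$, let $\Omega_v$ consist of the polynomials with $N$ distinct real roots, at least one of which satisfies $y^2>D$. Substitute $u=(Y+\sqrt D)/(Y-\sqrt D)$ and put
\begin{equation}\label{cayley}
\sum_{k=0}^Na_ku^k=(u-1)^Nf\Big(\sqrt D\,\frac{u+1}{u-1}\Big).
\end{equation}
The coefficients $a_N=f(\sqrt D)$ and $a_0=f(-\sqrt D)$ are fixed and nonzero, while $a_1,\dots,a_{N-1}$ are affine coordinates on $\cA(\R)$. Suppose that
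\[a_k=(-1)^kT^{k(N-k)}+O(1)\qquad(0<k<N),\]
and let $T\to\infty$. The ratio $|a_{k-1}/a_k|$ is comparable to $T^{2k-N-1}$, and when $|u|$ has this size the terms of degrees $k-1$ and $k$ dominate all the others. So \eqref{cayley} has a root asymptotic to $-a_{k-1}/a_k$ for each $k=1,\dots,N$. For large $T$ these roots have distinct absolute values, hence are real. None of them equals $1$, since $2k-N-1$ is odd. The one with $k=2$ is positive, which means that $y^2>D$. Thus $\Omega_v$ contains balls of arbitrarily large radius. This applies in particular to $v=\id$.

Let $\Omega'$ be the set of adelic points of $\cA$ away from $\id$ which lie in $\Omega_v$ wherever it has been defined, and are integral at all other places. Let $\mathbb A$ be the ad\`ele ring of $F$. By strong approximation, $\R^{N-1}\times\Omega'$ surjects onto the compact group $(\mathbb A/F)^{N-1}$. By compactness, so does $B\times\Omega'$ for some bounded open ball $B$. Every translate of $B\times\Omega'$ therefore contains a rational point. Since $\Omega_\id$ contains a translate of $B$, there is a polynomial $f\in\cA(F)$ which is integral outside $\cP$ and lies in every $\Omega_v$.

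Let $y$ be a root of $f$ with $y^2>D$. It is totally real, because $f$ has only real roots at every real place. It satisfies (i), because $f\in\Omega_\fp$ for $\fp\in\cP$. Outside $\cP$, the polynomial \eqref{cayley} has integral coefficients, and $a_0$ and $a_N$ are units, being images of $\xi$. Its root $(y+\sqrt D)/(y-\sqrt D)$ is therefore a unit outside $\cP$, which is (ii).
\end{proof}

\end{document}
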